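\documentclass[12pt,oneside]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\OO}{\mathscr O}
\newcommand{\FF}{\mathbf F}
\newcommand{\ZZ}{\mathbf Z}
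\newcommand{\QQ}{\mathbf Q}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\rb}{{\overline\rho}}
\newcommand{\HH}{\mathsf H}
\newcommand{\NN}{\mathsf N}
\newcommand{\RR}{\mathsf R}
\newcommand{\YY}{\mathfrak Y}
\newcommand{\MM}{\mathfrak M}
\newcommand{\mm}{\mathfrak m}
\newcommand{\uu}{\mathfrak u}
\newcommand{\zz}{\mathfrak z}
\newcommand{\LL}{\mathcal L}

\title{The Homology of Local Galois Deformation Spaces for $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K/\QQ_p$ be a finite extension and let $\rb$ be a semisimple $n$-dimensional mod $p$ representation of $G_K$. We compute all the $\ell$-adic Borel--Moore Betti numbers of the generic fiber of the framed deformation ring of $\rb$, with no condition on $p$, $n$ or $K$. In top degree this is the count of irreducible components conjectured by B\"ockle and Juschka. When $\rb$ is trivial and $\mu_p\subset K$, the answer is a sum over the conjugacy classes of $\GL_n(K)$ whose eigenvalues are $p$-power roots of unity.
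\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Galois side of the $p$-adic local Langlands program is built from the deformation spaces of mod $p$ representations of $G_K=\mathrm{Gal}(\overline K/K)$, for $K$ a $p$-adic field. Arguments that use the density of crystalline points depend on knowing the irreducible components of these spaces. B\"ockle and Juschka \cite{BJ} predicted that the components are detected by the determinant. Iyengar \cite{Iye} proved this for the trivial representation of dimension $n<p$, and B\"ockle, Iyengar and Pa\v sk\=unas \cite{BIP} proved it in general.

The irreducible components of an equidimensional space form a basis of its top Borel--Moore homology group. In this paper we determine the Borel--Moore homology in every degree, for every semisimple residual representation. The determinant accounts for all of it in a range of degrees that we find exactly. Beyond that range there are new classes, some of which come from representations induced from cyclotomic extensions of $K$.

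\subsection{Main Results}

Put $d=[K:\QQ_p]$ and $q=|\mu_{p^\infty}(K)|$. Let $\epsilon$ be the cyclotomic character and $\omega$ its reduction. Let $\FF$ be a large finite field of characteristic $p$, and put $\OO=W(\FF)$ and $L=\OO[1/p]$. Fix a continuous semisimple $\rb:G_K\to\GL_n(\FF)$, with framed deformation ring $R^\square_\rb$, and set
\[ X^\square_\rb=\Spec\bigl(R^\square_\rb\otimes_\OO\overline L\bigr). \]
Its expected dimension is $D=(d+1)n^2$. Fix a prime $\ell\ne p$, write $R^\square_\rb$ as a quotient of a power series ring $B$ over $\OO$ in $D+c$ variables, and define
\[ \HH^i(X^\square_\rb)=H^{i+2c}_{X^\square_\rb}\bigl(\Spec(B\otimes_\OO\overline L),\overline\QQ_\ell\bigr). \]
This is the Borel--Moore homology in degree $2D-i$. By purity it is independent of $B$, and it is ordinary \'etale cohomology when $X^\square_\rb$ is regular.

\begin{definition}
Choose a representative $\zeta$ of each $G_K$-orbit in $\mu_{p^\infty}(\overline K)$, and let $f_\zeta\in K[x]$ be its minimal polynomial. A \textit{segment} is a triple $s=(\zeta,\sigma,j)$, where $\sigma$ is an isomorphism class of irreducible $\overline\FF$-representations of $G_{K(\zeta)}$ and $j\geq1$. Put
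\[ \rb_s=\bigoplus_{i=0}^{j-1}\bigl(\Ind_{G_{K(\zeta)}}^{G_K}\sigma\bigr)^{\sst}\otimes\omega^i, \]
and let $g_s$ be multiplication by $x$ on $(K[x]/f_\zeta^j)^{\oplus\dim\sigma}$. A \textit{multisegment} for $\rb$ is a multiset $\gamma$ of segments with $\bigoplus_s\rb_s^{\,\oplus\gamma(s)}\cong\rb$. We write $o(\gamma)$ for the dimension of the conjugacy class of $\bigoplus_s g_s^{\oplus\gamma(s)}$ in $\GL_n$. The group $A_\gamma=\prod_s\GL_{\gamma(s)}$ is a subgroup of $A=\Aut(\rb)$, well defined up to conjugacy.
\end{definition}

There are finitely many multisegments for $\rb$. Let $P(A/A_\gamma,t)$ be the $\ell$-adic Poincar\'e polynomial of the homogeneous space $A/A_\gamma$ over $\overline\FF$.

\begin{theorem}\label{main}
For every $p$, $K$ and $n$, and every semisimple $\rb$,
\[ \sum_i\dim\HH^i(X^\square_\rb)\,t^i=\sum_\gamma t^{\,d\cdot o(\gamma)}\,P(A/A_\gamma,t), \]
where $\gamma$ runs over the multisegments for $\rb$.
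\end{theorem}

The constant term is $q$, and it is the number of irreducible components. The earlier work on components is as follows.
\begin{enumerate}
\item The case $n=2$ is treated in \cite{BJ} for $p>2$, and in \cite{CDP} for $K=\QQ_2$ and trivial $\rb$.
\item For trivial $\rb$ and $q\neq2$, the main theorem of \cite{Iye} says that the generic fiber is normal, and that it has $q$ components if $p>n$ or $q=1$.
\item In \cite{BIP} both assertions are proved for all $\rb$, semisimple or not, and $R^\square_\rb$ is shown to be a flat complete intersection of relative dimension $D$. Pa\v sk\=unas and Quast \cite{PQ} extend this theory to generalised reductive groups.
\end{enumerate}

Pullback along the determinant, followed by cap product with the fundamental class, gives a map $H^i(X^\square_{\det\rb})\to\HH^i(X^\square_\rb)$. The bijection on components says that it is an isomorphism for $i=0$.

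\begin{corollary}\label{range}
This map is an isomorphism for $i<c(\rb):=d\cdot\min\{o(\gamma):o(\gamma)>0\}$, and is not one for $i=c(\rb)$. We always have $c(\rb)\geq2(n-1)d$. It is an isomorphism in all degrees if and only if the following three conditions hold:
\begin{enumerate}
\item $q=1$ or $\rb$ is irreducible;
\item $\rb$ contains no $\sigma\oplus(\sigma\otimes\omega)$ with $\sigma\neq0$;
\item $\rb$ does not contain the semisimplification of a nonzero representation induced from $G_{K(\mu_{pq})}$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{trivial}
Let $\rb$ be trivial and $q>1$. The sum in Theorem \ref{main} then runs over the conjugacy classes in $\GL_n(K)$ whose eigenvalues are $p$-power roots of unity. For $n\geq2$ we have $c(\rb)=2(n-1)d$, and for $n\ge3$ the group in that degree has dimension $q^2$.
\end{corollary}

For example, if $\rb$ is trivial, $n=2$, $p$ is odd and $q>1$, the polynomial is
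\[ q+\tbinom q2\,t^{2d}(1+t^2)+q\,t^{2d}(1+t^3). \]
For the space studied in \cite{CDP} it is $2+4t^2+t^4+3t^5$.

\subsection{Methods}

We treat $G_K$ as the fundamental group of a closed surface, and puncture it. In place of the Demu\v skin relation used in \cite{Iye}, Section \ref{puncture} produces a single relation $w$ that works for every $\rb$. Springer theory replaces the condition $\rho(w)=1$ by the condition that $\rho(w)$ preserves a flag. A flag gives a notion of stability, and the Harder--Narasimhan strata turn out to be regular over $\OO$. We check three comparison isomorphisms on these strata. The first expresses the homology through Kummer sheaves of $p$-power order. The second, which rests on an iterated Morse lemma, passes to mod $p$ representations graded by $\mu_{p^\infty}$. The third replaces $w$ by its quadratic part. A Fourier transform finishes the computation.

Several of these tools come from the topology of other moduli spaces. The use of strata goes back to Atiyah--Bott \cite{AB}. Flags and symmetric functions are used for character varieties in \cite{HLRV}, and Springer theory in \cite{Mel}. The Fourier transform that produces a sum over Jordan types is modelled on the computations for quivers in \cite{Hau,Dav}. The terms with $\zeta\notin K$ are analogous to the endoscopic terms for Higgs bundles in \cite{HT,MS}.

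\begin{remark}
Every $p$-adic representation of $G_K$ has a lattice with semisimple reduction after extending scalars, so it lies on one of the spaces in Theorem \ref{main}. We do not, however, compute the homology of $X^\square_\rb$ for non-semisimple $\rb$, or its ordinary cohomology when it is singular. We work throughout with the scheme-theoretic generic fiber.
\end{remark}

\section{A Punctured Galois Group}\label{puncture}

\subsection{Presentation of \texorpdfstring{$G_K$}{GK}}

The group $G_K$ is topologically generated by $m=d+2$ elements \cite[Theorem 7.4.1]{NSW}. Choose a surjection onto $G_K$ from the free profinite group $F$ on $x_1,\dots,x_m$, with kernel $F'$. Let $\Gamma'$ be the maximal pro-$p$ quotient of $F'$, and put $\Gamma=F/\ker(F'\to\Gamma')$ and $\Lambda=\ZZ_p[[\Gamma]]$. A homomorphism from $F$ factors through $\Gamma$ exactly when the image of $F'$ is pro-$p$. Thus a cocycle $c$ of $\Gamma$ in a compact $\Lambda$-module can take arbitrary values on the $x_i$. For $w\in\Gamma$ we have $c(w)=\sum_i\partial_i\,c(x_i)$, where the $\partial_i\in\Lambda$ are the Fox derivatives of $w$. The following is a variant of the description of the relation module of $G_K$ in \cite[\S7.4]{NSW}.

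\begin{proposition}\label{relation}
There is $w\in\Gamma'$ with the following properties.
\begin{enumerate}
\item The conjugates of $w$ topologically generate $\Gamma'$.
\item For every finite $p$-primary $G_K$-module $M$ there is a natural exact sequence
\[ 0\to H^1(G_K,M)\to H^1(\Gamma,M)\xrightarrow{c\mapsto c(w)}M\to H^2(G_K,M)\to0. \]
\item $\sum_i\partial_i\Lambda=\sum_i(x_i-\epsilon(x_i))\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Inflation and restriction for $F$ give an exact sequence
\[ 0\to Z^1(G_K,M)\to M^m\to\Hom_{G_K}(\Gamma'^{\,\mathrm{ab}},M)\to H^2(G_K,M)\to0. \]
By the Euler characteristic formula, the third term has order $|M|$. Taking $M$ simple, we see that $\Gamma'^{\,\mathrm{ab}}$ and $\ZZ_p[[G_K]]$ have isomorphic maximal semisimple quotients. So $\Gamma'^{\,\mathrm{ab}}$ is a cyclic module, and we let $w$ lift a generator. Then (1) holds because $\Gamma'$ is pro-$p$. Evaluation at $w$ embeds the third term in $M$, so it is bijective. This gives (2).

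Call the two right ideals in (3) $J$ and $I$. Then $I$ is the kernel of $\epsilon:\Lambda\to\ZZ_p$. Let $\mathfrak a$ be the kernel of $\Lambda\to\ZZ_p[[G_K]]$; it lies in the radical. By (2) and Tate duality, $M/JM\cong H^2(G_K,M)\cong M/IM$ naturally in $M$, so $J+\mathfrak a=I$. Next, $w-1=\sum\partial_i(x_i-1)$ lies in $J$. It generates $\mathfrak a$ as a closed two-sided ideal, and $\Lambda=\ZZ_p+I$, so $\mathfrak a\subset J+I\mathfrak a$. Hence $I=J+I\mathfrak a$, and $I=J$ by Nakayama's lemma.
\end{proof}

A linear map $\xi:W_1\to W_2$ between representations of $\Gamma$ is \textit{twisted} if $\xi\rho_1(g)=\epsilon(g)\rho_2(g)\xi$ for all $g$. Part (3) implies:
\begin{itemize}
\item[$(*)$] if $\tr(\xi\,c(w))=0$ for all cocycles $c$ with values in $\Hom(W_2,W_1)$, then $\xi$ is twisted.
\end{itemize}

\subsection{The Ambient Scheme}

The next construction follows \cite{WE,BIP}. Let $G=\GL_n$ over $\OO$. Let $S$ be the spectrum of the completion of $\OO[G^m]^G$ at the point given by $(\rb(x_i))_i$, and put
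\[ V=G^m\times_{G^m/\!/G}S. \]
By excellence, $V$ is \textit{regular over $\OO$}, that is, flat with geometrically regular fibers. For any scheme or stack over $S$, the fiber over the closed point is called the \textit{central fiber}. That of $V$ consists of the tuples with semisimplification $\rb$. Every nonempty closed $G$-stable subset of $V$ contains $\rb$, so $V$ is integral.

The equivariant maps $V\to\mathrm{Mat}_n$ form a finite $\mathcal O(S)$-algebra \cite{Ses}, and the universal matrices define a continuous homomorphism from $F$ to its unit group. Completing at $\rb$ shows that $F'$ has pro-$p$ image. We obtain a representation $\rho$ of $\Gamma$ over $V$, and an equivariant morphism $w:V\to G$. The completed local ring of $w^{-1}(1)$ at $\rb$ is $R^\square_\rb$.

\subsection{Cohomological Conventions}\label{conventions}

We enlarge $\FF$ freely, and take all cohomology after base change to the ring of integers of $\overline L$. The geometric generic and special fibers of $Y$ are $Y_\eta$ and $\overline Y$, and $\Psi$ denotes nearby cycles. Fix $N$ with
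\[ [K(\mu_{p^N}):K]>n, \]
and let $E=\QQ_\ell(\mu_{p^N})$. On schemes not of finite type over a field we argue with coefficients $\OO_E/\ell^s$, then take the derived limit over $s$ and invert $\ell$. We use absolute purity and base change by regular morphisms \cite{ILO} without comment.

Suppose $\iota:Y\to Z$ is cut out by $c$ equations in a regular scheme or quotient stack over a field, and $\LL$ is a local system on $Y$. We put $\HH^i(Y,\LL)=H^{i+2c}(Y,\LL\otimes\iota^!E)$. Our comparison maps will respect finite stratifications of $Y$. By the five lemma, it is enough to check that they are isomorphisms on the cohomology with supports in each stratum.

For each constituent $\sigma$ of $\rb$, lift a rank one idempotent in the factor $\End_\FF(\sigma)$ of the image of $\OO[[\Gamma]]$ under $\rb$ to an idempotent $e_\sigma\in\OO[[\Gamma]]$. The image of $\rho(e_\sigma)$ is a vector bundle on $[V/G]$, whose rank is the multiplicity of $\sigma$. The frames of these bundles form an $A$-torsor. For a stack $\MM$ over $[V/G]$, let $\MM^\square\to\MM$ be its pullback. The higher direct images of $E$ along this torsor are constant. So, by the Leray spectral sequence, each comparison map below is an isomorphism for $\MM^\square$ as soon as it is one for $\MM$.

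\section{Flags and Gradings}

A \textit{grading of level $k$} on a representation $W$ of $\Gamma$ is a decomposition $W=\bigoplus_{a\in\ZZ/p^k}W_a$ with $gW_a=W_{\epsilon(g)a}$.

Fix a composition $\mu=(\mu_1,\dots,\mu_e)$ of $n$ and integer \textit{labels} $a_1,\dots,a_e$. Let $P\subset G$ be the stabilizer of the standard increasing flag $\Fil_\bullet$ whose pieces $\gr_j$ have rank $\mu_j$. Let $\mathfrak p$ be its Lie algebra and $\uu$ the nilradical. Give the basis vectors of the $j$th block the degree $a_j\bmod p^k$. Let $M_k\subset G$ be the group that preserves every graded piece, with Lie algebra $\mm_k$. For a subgroup or subalgebra, a subscript $k$ denotes intersection with $M_k$ or $\mm_k$. Let $V_k\subset V$ be the closed subscheme on which this decomposition is a grading of level $k$. If nonempty, it is the pullback of a product of $m$ cosets of $M_k$. Put
\[ Y_k=V_k\cap w^{-1}(P),\qquad \YY_k=[Y_k/P_k]. \]
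Then $Y_k$ is cut out in $V_k$ by $\dim\uu_k$ equations. On $\YY_0$ we have the units
\[ h_j=\det(\rho(w)\mid\gr_j),\qquad u=\prod_jh_j^{a_j}. \]

\subsection{The Harder--Narasimhan Strata}

Choose integers $\theta_1>\dots>\theta_e$. A nonzero subquotient $W$ of a flagged representation has an induced flag, and has \textit{slope} $\sum_j\theta_j\dim\gr_jW/\dim W$. Testing on subrepresentations gives the usual notions of semistability and of Harder--Narasimhan (HN) filtration; see \cite[Chapter I]{DOR}. If $\mu=(1^n)$, we take $\theta$ generic, so that semistable objects are stable. Twisting by a character preserves slopes. Hence:
\begin{itemize}
\item[$(**)$] a filtered twisted map between semistable objects is zero if the source has larger slope, and is strict if the slopes are equal.
\end{itemize}
In particular, a twisted endomorphism of a semistable object that lies in $\uu$ is zero. A nonzero filtered twisted endomorphism of a stable object is invertible.

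The HN filtration of a point $W$ of $\YY_k$ is graded. Indeed, the ring $\mathbf B$ of functions on $\ZZ/p^k$ is a successive extension of characters of $\Gamma$. If $W_1$ is the first HN step, then $\mathbf B\otimes W_1$ is semistable of the same slope, so its image in $W$ lies in $W_1$. Now pass to $W/W_1$.

The HN type defines a finite stratification, pulled back from the usual one on $G^m\times G/P$. Fix a type. Let $Q$ be the stabilizer of a filtration of that type by coordinate subspaces, and $H$ its Levi subgroup containing the diagonal torus. The stratum $S_k\subset Y_k$ is given by
\[ [S_k/P_k]=\bigl[\{\rho\in Y_k\cap Q^m\text{ with semistable diagonal blocks}\}/(P_k\cap Q)\bigr]. \]
It is a locally closed subscheme, since HN filtrations are unique and have no infinitesimal deformations. Replacing $Q$ by $H$ on the right defines a stack $\YY_k^\flat$. For the open stratum this is the semistable locus $\YY_k^\sst$.

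\begin{lemma}\label{localize}
Let $\MM$ be $\YY_k^\flat$ or $[V_k/M_k]$, and let $\mathcal F$ be a bounded below complex of $\ell$-power torsion sheaves on $\MM$.
\begin{enumerate}
\item Every nonempty closed substack meets the central fiber $\MM_c$, and $H^*(\MM,\mathcal F)=H^*(\MM_c,\mathcal F)$.
\item For $\MM=[V_k/M_k]$, this is also the cohomology of the restriction of $\mathcal F$ to the finite set of semisimple objects of $\MM_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We add framings as in \cite{ER}. For $[V_k/M_k]$, take $H=G$ and declare all slopes to be zero. Let $\MM_r$ classify a point of $\MM$ together with $r$ vectors in each block, which lie in no proper graded subrepresentation of that block of the same slope. By the Hilbert--Mumford criterion this is the semistable locus for a small perturbation of the linearization, and its objects have no automorphisms. So $\MM_r$ is a scheme, projective over $(V_k\cap H^m)/\!/H_k$ \cite{Ses}. The latter is finite over $S$. Indeed, its functions are generated by coefficients of factors of the characteristic polynomials of the $\rho(g)$ \cite{Don}, and these are integral over $\mathcal O(S)$.

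The scheme $\MM_r$ is open in a vector bundle over $\MM$, with complement of fiberwise codimension greater than $r-n$. So $\MM_r$ and $\MM$ have the same cohomology in a range that grows with $r$, and likewise for their central fibers. Both assertions now follow from properness and proper base change.

(2) It suffices to show that a sheaf $\mathcal F$ on $\MM_c$ that vanishes at the semisimple objects has no cohomology. Let $f:\MM'\to\MM_c$ be the proper surjection from the stack of objects with a composition series. Up to universal homeomorphism, each component of $\MM'$ is an affine space modulo a group, which contains a $\Gm$ contracting the affine space to the split object. So $f_*f^*\mathcal F$ has no cohomology. The cone of $\mathcal F\to f_*f^*\mathcal F$ lies in degrees $\geq0$ and again vanishes at the semisimple objects. The claim follows by induction on the cohomological degree.
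\end{proof}

The fiber of $[V/G]^\square$ over the orbit of $\rb$ is a point. Lemma \ref{localize} therefore identifies the cohomology of an equivariant complex on $[V/G]^\square_\eta$ with the stalk of its nearby cycles at $\rb$. In particular
\begin{equation}\label{stalk}
\HH^*(X^\square_\rb)=\HH^*\bigl([w^{-1}(1)/G]^\square_\eta\bigr).
\end{equation}

\begin{proposition}\label{strata}
The stack $\YY_k^\flat$ is regular over $\OO$, of relative dimension $(d+1)\dim H_k$. The map $[S_k/P_k]\to\YY^\flat_k$ is an iterated affine space bundle modulo a split unipotent group. Its relative dimension is $(d+1)(\dim Q_k-\dim H_k)$.
\end{proposition}

\begin{proof}
On a block $W_i$, the differential of the equations sends a cocycle $c$ to $c(w)$ modulo filtered endomorphisms. By $(*)$, its cokernel is dual to the space of graded twisted endomorphisms that strictly lower the flag. This is zero by $(**)$. So the completed local rings of the scheme presenting $\YY_k^\flat$, at closed points of the central fiber, are power series rings over $\OO$ of the expected dimension. By Lemma \ref{localize}(1), regularity holds everywhere.

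Now fill in the blocks $\Hom(W_j,W_i)$, $i<j$, in order of increasing $j-i$. At each step the condition $\rho(w)\in P$ is affine linear in the $m$ new graded blocks, with linear part $c\mapsto c(w)$ modulo filtered maps. Its cokernel is dual to a space of filtered twisted maps $W_i\to W_j$, and so vanishes. If $U$ is the unipotent radical of $Q_k$, the relative dimension is $m\dim U-\dim U/(U\cap P)-\dim(U\cap P)=(d+1)\dim U$.
\end{proof}

\subsection{A Normal Form}

A \textit{chain} is a sequence of surjections $B_0\to\dots\to B_k$ of power series rings over $\OO$. A principal unit $u\in B_0$ has \textit{normal form} if there are tuples of coordinates $y_i$ with $B_i=B_{i+1}[[y_i]]$ and
\begin{equation}\label{normalform}
u=u_k^{p^k}\prod_{i<k}\bigl(1+Q_i(y_i)\bigr)^{p^i},
\end{equation}
where $u_k\in B_k$, and each $Q_i$ is a hyperbolic form $\sum_l b_lc_l$ in all the variables $y_i=(b,c)$.

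\begin{lemma}\label{morse}
Suppose that the image of $u$ in each $B_i$ is of the form $u_i^{p^i}$, and that for $i<k$:
\begin{enumerate}
\item the zero scheme of $du_i$ on $\Spec B_i/p$ is $\Spec B_{i+1}/p$, and has even codimension;
\item the normal module of $B_i\to B_{i+1}$ is spanned by derivations $B_i\to B_{i+1}$ that kill $u$.
\end{enumerate}
Then $u$ has normal form. Suppose also that some elements of $B_0$ give part of a coordinate system of $B_k$, and are killed by the derivations in (2). Then we may arrange that they lie in the subring $B_k\subset B_0$.
\end{lemma}

\begin{proof}
Write $B_i=\OO[[z,y]]$ and $B_{i+1}=\OO[[z]]$, with the given elements among the $z$. We may take the derivations to be $\partial/\partial y_l+\sum_je_{lj}(z)\,\partial/\partial z_j$. Replace $z_j$ by $z_j-\sum_le_{lj}y_l$, which leaves the given elements unchanged. Now $u_i(z,y)/u_i(z,0)-1$ lies in $(y)^2$. By (1), the kernel of the Hessian of $u_i$ at the closed point is the tangent space of $B_{i+1}$. So the quadratic term in $y$ has unimodular polar form. Terms of order $j\geq3$ in $y$ can then be removed one order at a time, by substitutions $y\mapsto y+O(y^{j-1})$; this also works for $p=2$. After enlarging $\FF$, the quadratic term is hyperbolic. Thus $u=u_{i+1}^{p^{i+1}}(1+Q_i)^{p^i}$ in $B_i$, and we continue with $B_{i+1}$.
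\end{proof}

We apply this in two settings. In the second, assume $a_1\le\dots\le a_e$ and $0\le a_j<p^N$. Let $P'\supset P$ be the standard parabolic with Levi subgroup $M_N$, and let $U^-$ be the opposite unipotent radical. On the open set $\Omega=w^{-1}(U^-P')$ write $\rho(w)=vg$, with $v\in U^-$ and $g\in P'$. Extend $u$ to $\Omega$ by the formula $\prod_a\det(g_a)^a$, where $g_a$ is the diagonal block of $g$ of degree $a$. The set $\Omega$ contains $Y_0$ and $V_N$, and both $\Omega$ and $u$ are $M_N$-invariant.

\begin{proposition}\label{chains}
Let $z$ be a closed point of the central fiber of $V$.
\begin{enumerate}
\item The maps $\overline\YY{}^\sst_{i+1}\to\overline\YY{}^\sst_i$ are closed immersions. If $z\in Y_k^\sst$, the completed local rings of $P\times^{P_i}Y_i^\sst$ at $z$, for $i\le k$, form a chain in which $u$ has normal form. Moreover $du_k(z)=0$ if and only if $z$ lies in $\overline\YY{}^\sst_{k+1}$.
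\item In the second setting, if $z\in V_N$, the completed local rings of $V_0,\dots,V_N$ at $z$ form a chain in which $u$ has normal form.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Roots of $u$.} Let $B$ be a completed local ring of $V_i$. The determinants of the maps $\rho(g):W_{\epsilon(g)^{-1}a}\to W_a$ form a cocycle with values in the functions $\ZZ/p^i\to B^\times$. Project it to the principal units; this does not change its value at $w$. Modulo $p^i$th powers, the functional $f\mapsto\prod_{0\le a<p^i}f(a)^a$ kills the image of every $x_j-\epsilon(x_j)$. By Proposition \ref{relation}(3), $\prod_a\det(\rho(w)\mid W_a)^a$ is a $p^i$th power. It differs from $u$ by a $p^i$th power, so $u=u_i^{p^i}$ in both settings.

\textit{Refining a grading.} For $\xi\in\mm_i$ put
\[ \delta(\xi)=\bigl(\rho(x_j)^{-1}\xi\rho(x_j)-\epsilon(x_j)\xi\bigr)_j\in\mm_i^m. \]
The trace pairing identifies the form $c\mapsto\tr(\xi\,c(w))$ with another element $\beta(\xi)\in\mm_i^m$. By Proposition \ref{relation}(3), each of $\beta$ and $\delta$ is the composite of the other with an endomorphism of the bundle $\mm_i^m$ on $V_i$.

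Let $\alpha$ be the diagonal matrix of labels. Write $\alpha=\alpha'+p^ib$, where the entries of $\alpha'$ lie in $[0,p^i)$. On $V_i$ we have $\delta(\alpha')=p^i\kappa$, where each $\kappa_j$ acts on each $W_a$ by a scalar in $\ZZ_p$. Consider, over an $\FF$-algebra, the equation
\begin{equation}\label{refine}
\delta(\xi)=-\kappa.
\end{equation}
For any solution, $\xi^p-\xi$ is twisted, since $\omega(x_j)$ and the scalars of $\kappa_j$ lie in $\FF_p$. For $\xi\in\mm_i$ with $\xi^p=\xi$, give the $\lambda$-eigenspace of $\xi$ on $W_a$ the degree $a+p^i\lambda$, where $0\le a<p^i$. Then \eqref{refine} says exactly that this is a grading of level $i+1$.

\textit{Proof of} (1). We have $d\log u\,(c)=\tr(\alpha\,c(w))$, and the conormal bundle of $Y_i^\sst$ in $V_i$ is $\beta(\uu_i)$. So $p^{-i}d\log u=d\log u_i$ is defined on all of $Y_i^\sst$. It vanishes at a point with values in an $\FF$-algebra if and only if \eqref{refine} has a solution $\xi\in b+\uu_i$. By $(**)$, the restriction of $\delta$ to $\uu_i$ is injective on all fibers, hence after any base change. So the solution is unique, and $\xi^p-\xi\in\uu_i$ is zero. Thus the zero scheme of $d\log u_i$ modulo $p$ is $\overline\YY{}^\sst_{i+1}$. This proves the first and last assertions, and condition (1) of Lemma \ref{morse}: the codimension $(d+1)(\dim\mm_i-\dim\mm_{i+1})$ is even.

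Over $V_{i+1}$ there is a $\Gamma$-stable decomposition $\mm_i=\mm_{i+1}\oplus\mathfrak n_i$ into coordinate subspaces. The normal directions are represented by cocycles in $\mathfrak n_i$ with $c(w)\in\mathfrak p$. Elements of $\mathfrak n_i$ have zero diagonal, so these directions kill every $h_j$. This gives condition (2).

\textit{Proof of} (2). Now $d\log u\,(c)=\tr(v\alpha v^{-1}c(w))$. On $V_i\cap\Omega$ we have $v\in M_i$, by uniqueness of the factorization. So $du_i$ vanishes modulo $p$ exactly where $vbv^{-1}$ solves \eqref{refine}, that is, where $v^{-1}\rho v\in V_{i+1}$. In that case $gv=v^{-1}\rho(w)v$ lies in $M_{i+1}$, so $v\in M_{i+1}$ and $\rho\in V_{i+1}$. The converse is clear. The cocycles in $\mathfrak n_i$ again give condition (2).
\end{proof}

\section{Nearby Cycles}

\subsection{Kummer Sheaves}

Fix a faithful character $\mu_{p^N}\to E^\times$. For a unit $u$, let $\LL(u)$ be the associated Kummer sheaf on the generic fiber. For a chain $B_\bullet$ of length $N$, let $\NN(B)$ be the direct sum of the normal spaces of the maps $B_i\to B_{i+1}$ at the closed point. In this subsection we identify rings with their spectra.

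\begin{lemma}\label{kummer}
Let $u$ have the normal form \eqref{normalform}. If $k<N$ and $du_k$ is nonzero at the closed point, then $\Psi\LL(u)=0$. If $k=N$, then $\Psi\LL(u)$ is a constant sheaf of rank one on $\overline B_N$, placed in degree $\dim\NN(B)$. It is generated by the class of the subscheme where all the variables $c$ vanish, on which $\LL(u)$ is trivial.
\end{lemma}

\begin{proof}
On a product $\Gm\times Z$, the $p^N$th power map of the first factor is finite, and is a universal homeomorphism on the special fiber. Hence $\Psi(\LL'\boxtimes\mathcal F)=0$ for every nontrivial Kummer sheaf $\LL'$ of order dividing $p^N$ and every $\mathcal F$. Taking $u_k$ as the coordinate on $\Gm$ gives the first assertion.

For the second, we may replace $B_0$ by the open subset of the affine space with coordinates $y$ on which all $1+Q_i$ are invertible. At a point with $y_i\neq0$ we can take $1+Q_i$ as a coordinate. So the nearby cycles are supported at the origin. The sheaf is equivariant for the action $(b,c)\mapsto(\lambda^{-1}b,\lambda c)$ of $\Gm$. By \cite[Introduction, Corollary]{Ric}, nearby cycles of equivariant complexes commute with hyperbolic localization, which here is cohomology with supports in $\{c=0\}$. On the generic fiber this is free of rank one, generated by the class of $\{c=0\}$.
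\end{proof}

\begin{lemma}\label{gysin}
Let $B^\flat_\bullet\to C_\bullet\leftarrow B_\bullet$ be maps of chains of length $N$, the second one surjective. Let $u^\flat\in B_0^\flat$ and $u\in B_0$ have normal form, and the same image in $C_0$. Suppose that $\NN(C)\to\NN(B^\flat)$ is surjective, that $\NN(C)\to\NN(B)$ is injective, and that
\[ 2\dim\NN(C)=\dim\NN(B)+\dim\NN(B^\flat). \]
If $r$ is the codimension of $C_0$ in $B_0$, then pullback, the Gysin map and restriction compose to an isomorphism
\[ H^*\bigl(B^\flat_{0,\eta},\LL(u^\flat)\bigr)\to H^{*+2r}_{C_{0,\eta}}\bigl(B_{0,\eta},\LL(u)\bigr)\to H^{*+2r}_{\overline C_N}\bigl(\overline B_N,\Psi\LL(u)\bigr). \]
\end{lemma}

\begin{proof}
Both ends are free of rank one, so it is enough to follow the generator. In a finite extension $\OO'$ of $\OO$, choose $\pi_i$ with $p^i\pi_i^2=p^N(\zeta_p-1)$. Given a chain, adjoin to $B_0\otimes\OO'$ the elements $f/\pi_i$, for $f\in\ker(B_0\to B_{i+1})$ and $i<N$. This dilatation is functorial and does not change the generic fiber. Since the valuation of $\pi_i$ strictly decreases with $i$, it simply adjoins the $y_i/\pi_i$. So it is regular over $\OO'$, and its special fiber is a vector bundle over $\overline B_N$ with fiber $\NN(B)$. Maps of chains induce the evident linear maps on these bundles.

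Put $Q=\sum_iQ_i(y_i/\pi_i)$. On the dilatation we have
\[ u/u_N^{p^N}=1+p^N(\zeta_p-1)f,\qquad f\equiv Q\ \text{ on the special fiber}. \]
After $p$-adic completion this is the $p^{N-1}$th power of a unit $1+p(\zeta_p-1)f'$, again with $f'\equiv Q$. By the usual degeneration of Kummer theory to Artin--Schreier theory, $\LL(u)$ extends to a local system on the dilatation. Its special fiber is the Artin--Schreier sheaf $\LL_\psi(Q)$, up to a fixed rescaling of $Q$.

The same holds for $B^\flat$. The generator in Lemma \ref{kummer} specializes to the class of a maximal isotropic subbundle for $Q^\flat$. A quadratic form is determined by its Artin--Schreier sheaf, so $Q$ and $Q^\flat$ have the same pullback to the bundle attached to $C$. Hence the preimage of the subbundle there is isotropic for $Q$, and the dimension hypothesis makes it maximal isotropic. The dilatation of $C$ is a closed subscheme of that of $B$, and both are regular over $\OO'$. So the Gysin map commutes with specialization. The image of our generator is thus the class of a maximal isotropic subbundle for $Q$ over $\overline C_N$. That class generates the cohomology of $\LL_\psi(Q)$ with supports over $\overline C_N$, which is free of rank one. The map to this group factors through the composite in the statement, so that composite is an isomorphism.
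\end{proof}

\subsection{Springer Theory}

In this subsection $G$ is taken over $\overline L$. For an equivariant complex $\mathcal F$ on $G$, pull $\mathcal F$ back to $V_\eta\times G$, take its $!$-restriction to the graph of $w$, and shift by $2n^2$. Let $\mathsf Z^*(\mathcal F)$ be the cohomology of the result on $[V/G]^\square_\eta$. If $f:Y\to G$ is proper and equivariant, $Y$ is smooth, and $\LL$ is an equivariant local system, then proper base change gives
\[ \mathsf Z^*(f_*\LL)=\HH^*\bigl([(V_\eta\times_GY)/G]^\square,\LL\bigr). \]

Let $\mathcal K_{\mu,a}$ be the direct image of $\LL(\prod_j\det(\gr_j)^{a_j})$ under $G\times^PP\to G$. Thus $\mathsf Z^*(\mathcal K_{\mu,a})=\HH^*(\YY^\square_{0,\eta},\LL(u))$. Let $Z_{\mu,a}(t)$ be the Poincar\'e series of this graded space. We will see in Section \ref{theproof} that it is a polynomial.

\begin{proposition}\label{springer}
We have
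\[ t^{n^2-n}\sum_i\dim\HH^i(X^\square_\rb)\,t^i=\sum_{\mu,a}(-1)^{n-e}Z_{\mu,a}(t), \]
summed over all compositions $(\mu_1,\dots,\mu_e)$ of $n$ and labels $0\le a_1\le\dots\le a_e<p^N$.
\end{proposition}

\begin{proof}
Let $\widetilde G\to G$ be the Grothendieck--Springer map and $T=\Gm^n$. Let $\widetilde G_N\to T$ be the pullback of the eigenvalue map $\widetilde G\to T$ by $s\mapsto s^{p^N}$. Its fiber at $s=1$ is the Springer resolution of the unipotent variety. Let $\mathcal G$ and $\mathcal S$ be the direct images on $G$ of the constant sheaves on $\widetilde G_N$ and on this fiber.

We recall the standard consequences of smallness \cite{Lus,BM}. The complex $\mathcal G$ is the intermediate extension of the local system defined by a Galois cover of the regular semisimple locus, with group $\mu_{p^N}^n\rtimes\mathfrak S_n$. The action of $\mathfrak S_n$ is already defined on the direct image to $G\times_{T/\mathfrak S_n}T$, so the restriction $\mathcal G\to\mathcal S$ is equivariant. The sign part of $\mathcal S$ is the skyscraper sheaf at $1$, in degree $n^2-n$. By \eqref{stalk}, the left side of the proposition is the Poincar\'e series of $\mathsf Z^*(\mathcal S^{\sgn})$.

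The summand $\mathcal G^{\sgn}$ corresponds to the representation induced from the sign character of $\mathfrak S_n$. This is the sum, over multisets of $n$ characters of $\mu_{p^N}$, of the representations induced from the product of these characters and the sign character of their stabilizer. The complex $\mathcal K_{\mu,a}$ corresponds to the representation induced from the character of $\mu_{p^N}^n\rtimes\mathfrak S_\mu$ given by $a$. Apply the identity $\sgn=\sum_\nu(-1)^{r-\mathrm{length}(\nu)}\Ind_{\mathfrak S_\nu}^{\mathfrak S_r}1$, summed over compositions $\nu$ of $r$, to each factor of the stabilizer. It gives $[\mathcal G^\sgn]=\sum(-1)^{n-e}[\mathcal K_{\mu,a}]$ in the split Grothendieck group. So it remains to prove that $\mathsf Z^*(\mathcal G)\to\mathsf Z^*(\mathcal S)$ is an isomorphism.

Take $\mu=(1^n)$. We claim that, at a closed point $z$ of the central fiber of $Y_0^\sst$, the completed local ring $B_0$ satisfies
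\begin{equation}\label{product}
B_0[s_1,\dots,s_n]/(s_j^{p^N}-h_j)_j\cong B'[[s_1-1,\dots,s_n-1]]
\end{equation}
for some complete local ring $B'$.

Choose $k$ as large as possible such that $z$ lies in $\overline\YY_k$ for some labels not all divisible by $p$. The degrees that occur are stable under $\epsilon(\Gamma)$, so $k<N$ by the choice of $N$. Rescaling the labels, we may assume $a_{j_0}=1$ for some $j_0$. We show that $du_k$ and the $dh_j$, $j\ne j_0$, are independent on $B_k$ at $z$. Suppose $\lambda\,d\log u_k+\sum_j\lambda_j\,d\log h_j=0$, with $\lambda_{j_0}=0$. As in the proof of Proposition \ref{chains}, there is $\xi\in\mathfrak p_k$ that acts on $\gr_j$ by $\lambda b_j+\lambda_j$ and satisfies $\delta(\xi)=-\lambda\kappa$.
\begin{itemize}
\item If $\lambda=0$, then $\xi$ is a filtered twisted endomorphism that kills $\gr_{j_0}$. By stability $\xi=0$, so all $\lambda_j=0$.
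\item If $\lambda=1$, the same argument gives $\xi^p-\xi=0$. Then $\lambda_j\in\FF_p$, and $z$ has a grading of level $k+1$ with labels $a_j+p^k\lambda_j$. This contradicts the choice of $k$.
\end{itemize}
By the last part of Lemma \ref{morse}, we may therefore choose the normal form \eqref{normalform} so that $u_k-1$ and the $h_j-1$, $j\neq j_0$, are among the coordinates of $B_k\subset B_0$. Put $s=\prod s_j^{a_j}$, and replace the coordinate $u_k$ by $u'=u_ks^{-p^{N-k}}$. The equations with $j\ne j_0$ eliminate the $h_j$. The remaining equation $u=s^{p^N}$ becomes $u'^{\,p^k}\prod_i(1+Q_i)^{p^i}=1$, which involves none of the $s_j$. This proves \eqref{product}.

Taking completed tensor products gives the same description for each $\YY_0^\flat$. Let $\MM=\YY_0^\flat\times_TT$, and let $\MM_1$ be its fiber at $s=1$. The stack $\MM$ is finite over $\YY_0^\flat$, and $\MM_\eta$ is regular. By \eqref{product}, $\MM_{1,\eta}$ is regular of codimension $n$ in $\MM_\eta$, and the nearby cycles of $E$ for $\MM$ and $\MM_1$ agree on the central fibers. These central fibers have the same underlying reduced stack. By Lemma \ref{localize}, $H^*(\MM_\eta)\to H^*(\MM_{1,\eta})$ is an isomorphism. By Proposition \ref{strata} and purity, this is the map induced by $\mathsf Z^*(\mathcal G)\to\mathsf Z^*(\mathcal S)$ on the corresponding HN stratum.
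\end{proof}

\subsection{Restriction to the Graded Locus}

From now on the labels are as in Proposition \ref{springer}, and we put $c_0=n^2-\dim\mm_N$.

\begin{proposition}\label{graded}
$\HH^i(\YY^\square_{0,\eta},\LL(u))\cong\HH^{i-(d+1)c_0}(\overline\YY{}^\square_N)$.
\end{proposition}

\begin{proof}
Consider $\LL(u)$ on $\Omega_\eta$. By Proposition \ref{chains}(2) and Lemma \ref{kummer}, the restriction of $\Psi\LL(u)$ to $[\overline V_N/M_N]$ is a rank one local system in degree $mc_0$. It is constant: semisimple objects have connected automorphism groups, so Lemma \ref{localize}(2) provides a section that generates it at each of them. Since $P/P_N$ is an affine space, we may use $P_N$-equivariant cohomology in place of $P$-equivariant cohomology. Restriction then gives a map
\[ H^*_{Y_{0,\eta}}\bigl([\Omega_\eta/P_N],\LL(u)\bigr)\to H^*_{\overline Y_N}\bigl([\overline V_N/P_N],\Psi\LL(u)\bigr)=H^{*-mc_0}_{\overline Y_N}\bigl([\overline V_N/P_N]\bigr). \]
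Because $2\dim\uu-2\dim\uu_N=c_0$, it has the degree in the statement. We show that it is an isomorphism on each HN stratum.

Apply Proposition \ref{chains}(1) and Lemma \ref{kummer} to the blocks. They show that the nearby cycles of $\LL(u)$ on $\YY_0^\flat$ form a shifted rank one local system $\mathcal P$ on the closed substack $\overline\YY{}^\flat_N$. By Proposition \ref{strata} and Lemma \ref{localize},
\[ H^*\bigl([S_{0,\eta}/P],\LL(u)\bigr)=H^*\bigl(\overline\YY{}^\flat_N,\mathcal P\bigr)=H^*\bigl([\overline S_N/P_N],\mathcal P\bigr). \]
So the map on this stratum comes from a morphism of complexes on $[\overline S_N/P_N]$, from the pullback of $\mathcal P$ to a shift of the $!$-restriction of $\Psi\LL(u)$. Both are shifted rank one local systems. It suffices to check the stalks at closed points of the central fiber.

There the morphism is the composite in Lemma \ref{gysin}. The chains $B_\bullet$ and $C_\bullet$ are the completed local rings of the $V_k$ and the $S_k$, and $B_\bullet^\flat$ is the completed tensor product of the chains of Proposition \ref{chains}(1) for the blocks. We check the hypotheses. The tangent space of $S_k$ is spanned by the cocycles in $\mathrm{Lie}\,Q_k$ with $c(w)\in\mathfrak p$, and the coboundaries of $\mathfrak p_k$. It is thus the $\mm_k$-component of the tangent space of $S_0$, so $\NN(C)\to\NN(B)$ is injective. The maps $S_k\to\YY_k^\flat$ are smooth, so $\NN(C)\to\NN(B^\flat)$ is surjective. Finally, put $c^\flat=\dim H-\dim H_N$. Proposition \ref{strata} gives
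\[ \dim\NN(B)=(d+2)c_0,\quad \dim\NN(B^\flat)=(d+1)c^\flat,\quad \dim\NN(C)=(d+1)\frac{c_0+c^\flat}2+\frac{c_0}2, \]
and these satisfy the required relation.
\end{proof}

\section{The Special Fiber}

We now work over $\overline\FF$. By Lemma \ref{localize}, $[\overline V_N/M_N]$ has one connected component for each semisimple graded representation $W$ of $G_K$ that has the given graded dimensions and whose underlying representation has semisimplification $\rb$. Fix such a $W$. Let $A_W$ be its automorphism group, and let $\mm$ be the $G_K$-module of its graded linear endomorphisms. Let $\Fl=M_N/P_N$ be its variety of graded flags of type $(\mu,a)$. Unless a group is specified, Galois cohomology is that of $G_K$.

\subsection{Degenerating the Relation}

Graded representations of the abstract free group on the $x_i$ are modules over a localized path algebra with vertex set $\ZZ/p^N$. Let $\Sigma$ be the product of the matrix algebras $\End_{\overline\FF}(\sigma)$, over the distinct twists $\sigma$ of the simple constituents of $W$ by powers of $\omega$. Complete the path algebra along the kernel of its surjection onto $\Sigma$. Since the path algebra is formally smooth, the completion $\mathcal A$ is a completed tensor algebra $\widehat T_\Sigma(\mathcal E)$ of a bimodule $\mathcal E$ \cite{CQ}. The group $\Gamma$ maps to $\mathcal A^\times$, and $r=w-1$ lies in the radical.

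The automorphism $\nu:g\mapsto\omega(g)g$ of $\mathcal A$ fixes $r$ and has order prime to $p$. So we can choose $\Sigma$ and $\mathcal E$ inside $\mathcal A$ to be $\nu$-stable, with $\Sigma$ containing the vertex idempotents. Let $\mathcal E_2$ be the sub-bimodule generated by the linear term of $r$, and let $\mathcal E_1$ be a $\nu$-stable complement. Give $\mathcal E_i$ weight $i$. Then $r=r_2+r_3+\cdots$, and $r_2$ is the sum of the linear term and a term quadratic in $\mathcal E_1$.

The $T_\Sigma(\mathcal E)$-module structures on the $\Sigma$-module $W$ form a vector space
\[ \RR=\RR_1\oplus\RR_2,\qquad \RR_i=\Hom_{\Sigma\text{-}\Sigma}(\mathcal E_i,\End_{\overline\FF}W). \]
We have $\RR=H^1(\Gamma,\mm)$, so $\dim\RR=(d+1)\dim\mm+\dim A_W$. The linear term of $r$ is the map $c\mapsto c(w)$. By Proposition \ref{relation}(2), $\RR_1=H^1(\mm)$, and $\RR_2\to\mm$ has cokernel $H^2(\mm)$. The annihilator of the image of $\RR_2$ is therefore $H^0(\mm(1))$, the space of twisted endomorphisms of $W$.

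For $x\in\RR_1$, the class of $r_2(x)$ in $H^2(\mm)$ is the obstruction to extending $x$ to second order, which is $\pm x\cup x$. For $\xi\in H^0(\mm(1))$, the quadratic form $Q_\xi(x)=\tr(\xi\,r_2(x))$ on $\RR_1$ thus has polar form
\begin{equation}\label{polar}
(x,y)\mapsto\pm\langle[\xi,x],y\rangle.
\end{equation}
Here $\langle\,,\rangle$ is the perfect Tate pairing between $H^1(\mm(1))$ and $H^1(\mm)$.

\begin{proposition}\label{degenerate}
Let $Y_W=\{(x,\Fil)\in\RR\times\Fl: r_2(x)\text{ preserves }\Fil\}$. Then
\[ \HH^*(\overline\YY{}^\square_N)\cong\bigoplus_W\HH^*(A\times^{A_W}Y_W). \]
\end{proposition}

\begin{proof}
First we check that $(*)$ holds for $r_2$, with twisting defined by $\nu$. Suppose that $\xi\in\mm$ is orthogonal to all first order variations of $r_2$ at a module $x\in\RR$. Variation in $\RR_2$ shows that $\xi$ is twisted for the action of $\Sigma$. Variation in $\RR_1$ and \eqref{polar} show the same for $\mathcal E_1$. Conjugation shows that $\xi$ commutes with $r_2(x)$. Since $\Sigma$, $\mathcal E_1$ and $r_2$ generate the tensor algebra, $\xi$ is twisted. For maps between two modules, apply this to their direct sum.

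Put $r_\tau=\sum_j\tau^{j-2}r_j$. Let $\RR'$ be the base change of $\RR\times\mathbf A^1_\tau$ to the completion of $\mathcal O(\RR)^{A_W}[\tau]$ along $\{0\}\times\mathbf A^1$. The series $r_\tau$ converges on $\RR'$, because covariants form a finite module over invariants. Let $\YY'\subset[(\RR'\times\Fl)/A_W]$ be the locus where $r_\tau$ preserves the flag. Property $(*)$ holds at $\tau=0$ by the above, and at $\tau\ne0$ by rescaling to $\tau=1$. So the proof of Proposition \ref{strata} applies, with derivations in place of cocycles and $\mathbf A^1$ in place of $\Spec\OO$. So does the proof of Lemma \ref{localize}(1), using base change for henselian pairs \cite{Gab}. The central fiber is now the locus of nilpotent modules.

We claim that restriction from $\HH^*(\YY')$ to each fiber is an isomorphism. By the previous paragraph it is enough to treat the nilpotent locus $Z$ in a framed semistable moduli scheme, and to show that the projective map $Z\to\mathbf A^1$ has constant higher direct images. The scheme $Z$ and smoothness along it are unchanged if we truncate $r_\tau$ in a large weight. After truncating, $Z$ lies in a quasi-projective moduli scheme that is smooth over $\mathbf A^1$ along $Z$. Let $\Gm$ act with weight $i$ on $\RR_i$ and weight $-1$ on $\tau$. Then $Z$ is the set of points that have a limit at $\infty$. By \cite{BB}, it is a union of affine space bundles $Z_\alpha\to F_\alpha$ over the fixed components. The function $\tau$ is linear on their fibers because of its weight, and nonzero by smoothness. So $Z_\alpha\to F_\alpha\times\mathbf A^1$ is an affine space bundle. Its compactly supported direct images on $\mathbf A^1$ are constant, and extensions of constant sheaves on $\mathbf A^1$ are constant. This proves the claim.

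The fiber $\YY'_1$ maps to the $W$-component of $\overline\YY_N$, and $\YY'_0$ maps to $[Y_W/A_W]$. Both maps identify the completions along the nilpotent loci. They induce isomorphisms on each stratum: for the first this is Lemma \ref{localize}, and for the second we also use that $\Gm$ contracts $\RR/\!/A_W$ to a point. Finally, each $e_\sigma$ is conjugate in $\mathcal A$ to an idempotent of $\Sigma$. So the $A$-torsor is induced by the action of $A_W$ on the spaces $e_\sigma W$, and it extends over the whole family.
\end{proof}

\subsection{The Fourier Transform}

Let $\mathcal N\subset\mm$ be the nilpotent cone and $\mathcal N_W=\mathcal N\cap H^0(\mm(1))$. A point $\xi\in\mathcal N_W$ is a nilpotent representation of a union of cyclic quivers, whose vertices are the simple graded representations. These simple objects correspond to the pairs $(\zeta,\sigma)$. So the indecomposable pairs $(W,\xi)$ correspond to segments, with $j$ the length of the Jordan chain. As $W$ and its graded dimensions vary, the isomorphism classes of pairs $(W,\xi)$ are exactly the multisegments $\gamma$ for $\rb$. The stabilizer $A_\xi\subset A_W$ is connected, with Levi subgroup $A_\gamma$. The centralizer $\zz\subset\mm$ of $\xi$ has dimension $n^2-o(\gamma)$.

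\begin{proposition}\label{split}
Let $\mathcal F$ be the direct image with compact supports of $\LL_\psi(\tr(\xi\,r_2(x)))$ under $\mathcal N\times\RR\to\mathcal N$. There is an $A_W$-equivariant isomorphism
\[ \mathcal F\cong\bigoplus_{O}E_O\bigl[\,d\dim(\mm/\zz)+2\dim O-2\dim\RR\,\bigr], \]
where $O$ runs over the $A_W$-orbits in $\mathcal N_W$, and $E_O$ is the constant sheaf extended by zero.
\end{proposition}

\begin{proof}
\textit{The stalks.} Integrating over $\RR_2$ shows that $\mathcal F$ is supported on $\mathcal N_W$, and reduces us to the forms $Q_\xi$ on $\RR_1$. Grade $W$ by position in the Jordan chains of $\xi$. Then $Q_\xi$ pairs the degree $i$ part of $\RR_1$ with the degree $-1-i$ part. It is therefore pulled back from a hyperbolic form on the quotient by its radical, and $\mathcal F_\xi=E[\mathrm{rk}\,Q_\xi-2\dim\RR]$.

The module $\mm$ is a sum of terms $\Hom(\sigma,\sigma')\otimes M$, where $M$ is a sum of powers of $\omega$ and $\mathrm{ad}\,\xi$ acts only on $M$. So the kernel and image of $\mathrm{ad}\,\xi:\mm\to\mm(1)$ are direct summands. By \eqref{polar}, the radical of $Q_\xi$ is $H^1(\zz)$ and its rank is $h^1(\mm/\zz)$. The form $\tr(\xi[\,\cdot\,,\cdot\,])$ identifies $\mm/\zz$ with its Tate dual, so $h^2(\mm/\zz)=h^0(\mm/\zz)=\dim O$. The Euler characteristic formula gives $\mathrm{rk}\,Q_\xi=d\dim(\mm/\zz)+2\dim O$.

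\textit{A smaller domain of integration.} By Shapiro's lemma we may treat each orbit of degrees separately, working with $W_\zeta$ over $K(\zeta)$. Choose $\chi\in H^1(G_{K(\zeta)},\mu_p)$ that is nonzero on wild inertia and has $\chi\cup\chi=0$. For $p$ odd, take the Kummer class of a uniformizer. For $p=2$, take the first layer of a totally ramified $\ZZ_2$-extension. Consider
\[ \phi:\RR_1\to H^2(\mm(1))=\End(W)^\vee\cong\End(W),\qquad x\mapsto\chi\cup x, \]
where $\End(W)=H^0(\mm)$ is identified with its dual by the trace on multiplicity spaces. Wild inertia acts trivially on the semisimple representation $W_\zeta$, so the dual map $H^0(\mm)\to H^1(\mm(1))$ is injective. Thus $\phi$ is surjective. Since $\zz$ is a summand, $\phi$ maps the radical $H^1(\zz)$ onto $H^2(\zz(1))$. This last space is the algebra $\End(W,\xi)$ of endomorphisms that commute with $\xi$.

For $b\in H^0(\mm(-1))$ we have $\phi(\chi\cup b)=0$ and
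\[ Q_\xi(x+\chi\cup b)=Q_\xi(x)\pm\langle[\xi,b],\phi(x)\rangle. \]
Integrating along these translations shows that the locus $[\xi,\phi(x)]\ne0$ contributes nothing. So $\mathcal F=\mathrm{pr}_!\mathcal F'$ for an equivariant complex $\mathcal F'$ on
\[ I=\{(\xi,y):\xi\in\mathcal N_W,\ y\in\End(W,\xi)\}. \]
Let $I_O$ be the part of $I$ over $O$. Translation by the radical shows that $\mathcal F'$ is constant on each fiber $\End(W,\xi)$. By the computation of the stalks, it is then a shifted constant sheaf of rank one on $I_O$.

\textit{The splitting.} All the $I_O$ are irreducible of the same dimension $\dim A_W$. Removing from $I_O$ the closures of the others leaves a dense invariant subset $I^\circ_O$ that is open in $I$. We obtain a map
\[ \mathrm{pr}_!(\mathcal F'|I_O^\circ)\to\mathcal F, \]
whose source is extended by zero from $O$. Let $J\subset\End(W,\xi)$ be the fiber of $I_O^\circ$. On $[O/A_W]=BA_\xi$, the map is a shift of the trace map $R\Gamma_c(J)\to E[-2\dim J]$. It suffices to find an equivariant section of this trace map, since the sum over $O$ of the resulting maps to $\mathcal F$ is then an isomorphism on every stalk.

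Dually, we need a retraction of $E\to R\Gamma(J)$ on $BA_\xi$. The spectral idempotents of a general element of the algebra $\End(W,\xi)$ are primitive. Such an element is therefore fixed by a maximal torus $T'$ of $A_\xi$, and we get an equivariant map $A_\xi/T'\to J$. The space $A_\xi/T'$ is an affine space bundle over the flag variety of $A_\gamma$. Pull back to it, integrate against the Euler class of the flag variety, and divide by the order of the Weyl group. This is the required retraction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{theproof}

For $\xi\in\mathcal N$, let $\Fl^\xi\subset\Fl$ consist of the flags with $\xi\,\Fil_j\subset\Fil_{j-1}$. It has an affine paving. To see this, decompose the choices of $\Fil_1\subset\ker\xi$ into Schubert cells for a flag refining the $\ker\xi\cap\mathrm{im}\,\xi^i$, trivialize the family over each cell using the centralizer of $\xi$, and induct. So it has $f_{\mu,\xi}(v)$ points over a field with $v$ elements, where $f_{\mu,\xi}(t^2)$ is its Poincar\'e polynomial.

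Fourier inversion identifies $R\Gamma_c(Y_W)[-2\dim\uu_N]$ with the compactly supported cohomology of the pullback of $\mathcal F$ to $\{(\xi,\Fil):\Fil\in\Fl^\xi\}$. This identification is $A_W$-equivariant. By Proposition \ref{split}, the compactly supported cohomology of $A\times^{A_W}Y_W$ is thus a sum of shifts of that of the spaces $A\times^{A_\xi}\Fl^\xi$. Both $BA_\xi$ and $\Fl^\xi$ have only even cohomology, so the Leray--Hirsch theorem applies to $A\times^{A_\xi}\Fl^\xi\to A/A_\xi$. Now dualize, and use Propositions \ref{graded} and \ref{degenerate}. We obtain
\begin{equation}\label{Zformula}
Z_{\mu,a}(t)=t^{(d+1)c_0+2\dim\uu_N}\sum_{(W,\xi)}t^{\,d\dim(\mm/\zz)}\,f_{\mu,\xi}(t^{-2})\,P(A/A_\gamma,t).
\end{equation}

Fix $(W,\xi)$, and sum over the $(\mu,a)$ that give the graded dimensions of $W$. We claim that
\begin{equation}\label{mobius}
\sum_{\mu}(-1)^{n-e}\,v^{\sum_j\binom{\mu_j}2}f_{\mu,\xi}(v)=1.
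\end{equation}
The sum is a product over the graded pieces, so we may assume there is just one. Group the flags by their first step. By induction on the dimension, the left side becomes
\[ \sum_{0\ne\Fil_1\subset\ker\xi}(-1)^{\dim\Fil_1-1}\,v^{\binom{\dim\Fil_1}2}, \]
and this is $1$ by the Gaussian binomial theorem.

Substitute \eqref{Zformula} into Proposition \ref{springer}. Since $2\dim\uu_N=\dim\mm-n-2\sum_j\binom{\mu_j}2$, we can apply \eqref{mobius} with $v=t^{-2}$. The multisegment $\gamma$ then contributes $P(A/A_\gamma,t)$ times $t$ raised to the power
\[ (d+1)(n^2-\dim\mm)+\dim\mm-n+d(\dim\mm-\dim\zz)=n^2-n+d\cdot o(\gamma). \]
Dividing by $t^{n^2-n}$ proves the theorem.\qed

\begin{proof}[Proof of Corollaries \ref{range} and \ref{trivial}]
We have $o(\gamma)=0$ exactly when all segments of $\gamma$ have $j=1$ and share one $\zeta\in K$. There are $q$ such multisegments, and each has $A_\gamma=A$. The space $X^\square_{\det\rb}$ consists of $q$ copies of the generic fiber of a power series ring, so its cohomology is $q$-dimensional and lies in degree zero. Each copy meets the image of the determinant. This is clear for trivial $\rb$, and holds in general by \cite[Theorem 1.2]{BIP}. So the map in Corollary \ref{range} is injective, and the remaining multisegments give the Poincar\'e polynomial of its cokernel.

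A noncentral conjugacy class in $\GL_n$ has dimension at least $2(n-1)$. Any multiset of segments whose sum is contained in $\rb$ can be completed to a multisegment by adding segments $(1,\sigma,1)$. So a multisegment with $o(\gamma)>0$ exists exactly when one can use two different $\zeta\in K$, or some $j>1$, or some $\zeta\notin K$. These possibilities give the three conditions.

If $q>1$, then $\omega=1$ and every $K(\zeta)/K$ is a $p$-extension. For trivial $\rb$, the segments that can occur are therefore those with $\sigma=1$. A multisegment is then the same as a rational canonical form. For $n\geq3$, the classes of dimension $2(n-1)$ are the $q(q-1)$ semisimple classes with eigenvalue multiplicities $(n-1,1)$, and the $q$ scalar multiples of a transvection.
\end{proof}

\end{document}
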